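\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\parskip=10pt

\title{Upper and lower bounds on the wasted volume\\ in a cube packed with unit cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the least volume left empty when a cube of large side $x$ is packed with unit cubes is of order $x^{3/2}$, provided that the fractional part of $x$ stays away from $0$ and $1$. This settles the three-dimensional form of the packing problem of Erd\H{o}s and Graham. The lower bound comes from the ways in which cubes can surround an edge: a twist between two adjacent cubes either costs a proportional volume or forces the nearby packing into layers. The upper bound comes from a recursion on nested regions, in which the slanted ends of one family of tilted rows are absorbed by rows tilted in another plane. The construction extends to every dimension $d\geq3$, where it wastes a volume $O(x^{d-3/2})$.
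\end{abstract}

\section{Introduction}

Identical cubes fill space, yet they cannot fill a cubical box unless its side is a multiple of theirs. How much volume must then be wasted is one of the simplest questions about packings in a container. Let $W_d(x)$ be the least volume left empty when a $d$-dimensional cube of side $x$ is packed with unit cubes, which may be rotated freely. Stacking the cubes in a grid wastes a volume of order $\{x\}x^{d-1}$, where $\{x\}$ is the fractional part of $x$.

Erd\H{o}s and Graham \cite{EG} discovered in 1975 that the grid is far from optimal. A long row of squares, tilted slightly, fits between two walls whose distance is not an integer, and such rows give $W_2(x)=O(x^{7/11})$. The exponent was lowered by Chung and Graham \cite{CG09} and by Wang, Dong, and Li \cite{WDL}. The bound $O(x^{3/5})$ was announced in \cite{CG20}, with a proof that contained an error, and was established independently by McClenagan \cite{McC} and Bui \cite{Bui}. In the other direction, Roth and Vaughan \cite{RV} proved that $W_2(x)\geq c\,x^{1/2}$ when $\{x\}=1/2$.

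Much less is known in three dimensions. Using the best planar packings layer by layer leads to a waste of order $x^{8/5}$, and we know of neither a better construction nor a lower bound in the literature. The argument of Roth and Vaughan does not carry over as it stands. It rests on the fact that two neighboring squares leave a gap proportional to the angle between them (see also \cite{BuiGood}). This is false for cubes: a whole layer can be turned about its normal without opening any gap against the next layer.

A way to obtain empty volume from local geometry in space was introduced by Gravel, Elser, and Kallus \cite{GEK}, who bounded the packing density of regular tetrahedra away from $1$. They compare the packing in a small ball centered on an edge with the scale-invariant arrangements of wedges and half-spaces, whose angles cannot add up to $2\pi$, and they sum the resulting deficit over many balls. As they note, this gives a trivial bound for the cube, whose dihedral angle divides $2\pi$. Our starting point is that the same comparison still carries information at the next order. Right angles can add up to $2\pi$ in very few ways, and each way restricts how the cubes around the edge can be twisted and displaced without leaving a gap.

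In this article we determine the order of $W_3(x)$. We prove that, for large $x$,
\begin{equation}\label{summary}
c\,\min\left(\{x\}\,x^2,\ (1-\{x\})^{1/2}x^{3/2}\right)\ \leq\ W_3(x)\ \leq\ C\,\min\left(\{x\}\,x^2,\ x^{3/2}\right).
\end{equation}
The two sides agree up to a constant factor whenever $\{x\}$ is bounded away from $1$. In particular, $W_3(x)$ has order $x^{3/2}$ when $\{x\}=1/2$. In Section \ref{higher} we extend the upper bound to $W_d(x)=O(x^{d-3/2})$ for all $d\geq3$. We do not prove a matching lower bound for $d\geq4$.

\section{Structure of the argument and definitions}

To obtain the lower bound, in Theorem \ref{lower}, we follow paths from one wall of the container to the opposite wall. A path runs along an axis of each cube that it meets, and straight across the gaps. If all these axes are tilted by much less than $x^{-1/2}$, then the cubes account for a nearly integer part of the distance, and the remainder must be made up by gaps. A typical path must therefore cross gaps or acquire a tilt, and we show that changes of tilt are paid for in empty volume. This plan follows that of Roth and Vaughan \cite{RV}.

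The difficulty is that a cube may cover only a thin strip along the edge of its neighbor's face. If the strip has width $w$ and the two faces make an angle $\beta$, then the wedge between them may have a volume as small as $\beta w^2$, whereas we need an empty volume of order $\beta w$. Corollary \ref{rigid} finds this volume elsewhere in a ball of bounded radius. It is proved by passing a twist from cube to cube across edges.

The upper bound, in Theorem \ref{upper}, is independent of the lower bound. A band of tilted rows, of the kind introduced in \cite{EG}, absorbs a non-integer length, but it has slanted ends. We build the bands of many parallel layers so that their ends line up. The regions beyond the ends can then be cut into layers in a second direction, and they pose the original problem on a smaller scale.

Throughout, $c$ and $C$ are positive absolute constants, whose values may change from one occurrence to the next.

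\begin{defn}
A packing is a family of closed unit cubes with disjoint interiors. The \emph{waste} of a bounded region is its volume minus the largest number of unit cubes that can be packed in it. If a region is cut into pieces, its waste is at most the sum of the wastes of the pieces.
\end{defn}

\begin{defn}
The \emph{normals} of a cube $S\subset\R^3$ are the six outward unit normals of its faces. For a unit vector $\nu$, let $\beta(\nu,S)$ be the distance from $\nu$ to the nearest normal of $S$. The \emph{twist} $t(S,T)$ of two cubes is the Hausdorff distance between their sets of normals. The \emph{function of a face} is the affine function that vanishes on the face and has its outward unit normal as gradient. For affine functions, $f=g+O(\delta)$ means that all coefficients of $f-g$ are $O(\delta)$.
\end{defn}

The twist satisfies the triangle inequality. If two perpendicular normals of $S$ lie within $\delta$ of normals of $T$, then $t(S,T)=O(\delta)$, as one sees by taking cross products.

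\begin{defn}\label{near}
A \emph{near-tiling} is a sequence of packings $\mathcal P_k$ in $\R^3$, together with numbers $\eps_k\to0$ and $r_k\to\infty$, such that $\mathcal P_k$ leaves uncovered a volume of at most $\eps_k$ in the ball of radius $r_k$ about the origin.
\end{defn}

A bounded set meets a bounded number of cubes of any packing. By a diagonal argument we may therefore pass to a subsequence that converges to a limit packing, and we always do so. This means that each limit cube $\bar S$ is the limit of cubes $S_k\in\mathcal P_k$, and that for large $k$ a given compact set meets only cubes whose limits meet it. The limit packing leaves no volume uncovered, so it is a tiling. We drop the index $k$ and write $S$ and $\eps$ for $S_k$ and $\eps_k$. In statements about near-tilings, implied constants may depend on the limit cubes involved, but not on $k$.

\begin{defn}
Two limit cubes are \emph{in contact along the plane $H$} if their intersection is a polygon of positive area in $H$. We call it a \emph{contact polygon}.
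\end{defn}

\begin{defn}\label{stair}
A \emph{staircase of size $\ell$}, where $\ell$ is a positive integer, is a region congruent to
$$\bigcup_{j=0}^{\ell-1}\ [0,a_j]\times[j,j+1]\times[0,\ell],$$
where the \emph{lengths} $a_j\geq\ell$ are arbitrary real numbers. Let $F(\ell)$ be the supremum of the waste of all staircases of size $\ell$. The grid packing shows that $F(\ell)\leq\ell^2$.
\end{defn}

\section{Geometric lemmas}

The first three lemmas describe a near-tiling at a face, at an edge, and along a whole plane. The last one is the planar construction used in the upper bound. The proofs of Lemmas \ref{face}, \ref{edge}, and \ref{band} are computations, and are given in the Appendix.

\begin{lem}\label{face}
In a near-tiling, let $\bar S$ and $\bar T$ be in contact along $H$. Then the functions $f_S$ and $f_T$ of the corresponding faces of $S$ and $T$ satisfy $f_S=-f_T+O(\eps)$.
\end{lem}

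\begin{lem}\label{edge}
In a near-tiling, suppose that near some point the limit cubes $\bar D,\bar D',\bar E',\bar E$ form, in this cyclic order, four right-angled wedges around a line. Let $H$ be the plane separating $\bar D$ and $\bar E$ from $\bar D'$ and $\bar E'$. Suppose that $t=t(D,D')$ is positive and $\eps/t\to0$. Then $t(E,E')=t+O(\eps)$, and the functions of the faces of $D$ and $E$ along $H$ differ by $O(\eps/t)$.
\end{lem}

\begin{lem}\label{layers}
In a near-tiling, let $\bar T$ and $\bar T'$ be in contact along $H$, and let $f$ be the function of the corresponding face of $T$. Suppose that $t=t(T,T')$ is positive and $\eps/t\to0$. Then for every limit cube $\bar S$ there is an integer $j$ such that two opposite faces of $S$ have functions
$$j-f+O(\eps/t)\qquad\textrm{and}\qquad f-j-1+O(\eps/t).$$
In particular, $\bar S$ has a face parallel to $H$, and its interior does not meet $H$.
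\end{lem}

\begin{proof}
Since $t\leq2$, a quantity that is $O(\eps)$ is also $O(\eps/t)$. Consider the pairs $(\bar D,\bar D')$ in contact along $H$, with $\bar D$ on the same side as $\bar T$. Call such a pair \emph{regular} if $t(D,D')=t+O(\eps)$ and the face of $D$ along $H$ has function $f+O(\eps/t)$. The pair $(\bar T,\bar T')$ is regular. Let $U$ be the union of the contact polygons of all regular pairs. We claim that $U=H$.

Otherwise the boundary of $U$ in $H$ contains a segment, on some line $\lambda$. Choose a point $z$ of this segment that is not a vertex of a limit cube or of a contact polygon, and that lies on no cube edge or polygon side transverse to $\lambda$. This excludes only finitely many points. Then $z$ is interior to a side, lying on $\lambda$, of the contact polygon of a regular pair $(\bar D,\bar D')$. Near $z$, each limit cube containing $z$ is either a right-angled wedge with edge $\lambda$ or a half-space. The boundary of such a half-space contains $\lambda$, because its interior misses $\bar D$. The angles of these cubes around $\lambda$ add up to $2\pi$. At least one of $\bar D$ and $\bar D'$ is a wedge, as $z$ is on the boundary of their contact polygon. This leaves three arrangements.

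\emph{Exactly one of $\bar D$ and $\bar D'$ is a wedge.} Suppose that it is $\bar D$; the other case is handled in the same way. The remaining right angle is filled by a wedge $\bar E$, in contact with $\bar D'$ along $H$ and with $\bar D$ along a perpendicular plane. By Lemma \ref{face}, the faces of $E$ and $D$ along $H$ have functions that differ by $O(\eps)$, and a second normal of $E$ is within $O(\eps)$ of a normal of $D$. Hence $t(D,E)=O(\eps)$, and $(\bar E,\bar D')$ is regular.

\emph{Both are wedges, and the rest is a half-space.} This third cube is in contact with both $\bar D$ and $\bar D'$ along a plane perpendicular to $H$. By Lemma \ref{face}, two perpendicular normals of $D$ are within $O(\eps)$ of normals of $D'$. Then $t(D,D')=O(\eps)$, which is impossible because $\eps/t\to0$.

\emph{Both are wedges, and the rest consists of two wedges.} These two are in contact along $H$, and they form a regular pair by Lemma \ref{edge}.

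In both of the possible arrangements, $U$ contains a neighborhood of $z$ in $H$. This contradiction proves the claim.

Distinct contact polygons do not overlap, so every pair in contact along $H$ is regular. Together with Lemma \ref{face}, this proves the lemma for the cubes that have a face in $H$. These cubes tile the two slabs of width $1$ adjacent to $H$. The outer boundary planes of the slabs are therefore tiled by faces, so the next two slabs are also tiled by whole cubes, and so on. Each cube of a new slab is in contact with a cube of the previous slab, along their common plane. The result follows from Lemma \ref{face} by induction on the slabs.
\end{proof}

\begin{cor}\label{rigid}
There are absolute constants $R$ and $K$ with the following property. Let $S$ and $S'$ be cubes of a packing in $\R^3$, at distance at most $1$ from each other, and let $\eps$ be the uncovered volume within distance $R$ of the center of $S$. Let $\nu$ be a normal of $S$, and put $\beta=\beta(\nu,S')$. Then either $\beta\leq K\eps$, or $S$ has a normal $n\perp\nu$ such that
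\begin{equation}\label{overlap}
\max_{p\in S}\ n\cdot p\ -\ \min_{p\in S'}\ n\cdot p\ \leq\ K\eps/\beta .
\end{equation}
\end{cor}

\begin{proof}
Suppose not. For each $k$, take a counterexample with $R=K=k$ and with $S$ centered at the origin. Since $\eps<\beta/k\leq2/k$, these packings form a near-tiling, and $\eps/\beta\to0$. Passing to a subsequence, we may assume that $S$, $S'$, and $\nu$ converge to $\bar S$, $\bar S'$, and $\bar\nu$.

Join interior points of $\bar S$ and $\bar S'$ by a segment that meets no edge of a limit cube. It passes through cubes $\bar S=\bar T_0,\bar T_1,\ldots,\bar T_m=\bar S'$, and consecutive cubes are in contact. Call one of these contacts \emph{lateral} if its plane is not perpendicular to $\bar\nu$. Let $t$ be the largest twist $t(T_{i-1},T_i)$ at a lateral contact, with $t=0$ if there is none. After passing to a further subsequence, $t$ converges and is always attained at the same contact, if there is one.

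We claim that $\beta=O(t+\eps)$. This is trivial if $t$ has a positive limit. If $t\to0$, we show by induction that $T_i$ has a normal within $O(t+\eps)$ of $\nu$. At a lateral contact this normal changes by at most $t$. At any other contact it converges to $\bar\nu$, so it is, up to sign, the normal of the face in contact, and it changes by $O(\eps)$ according to Lemma \ref{face}. This proves the claim.

As $\eps/\beta\to0$, we obtain $\beta=O(t)$ and $\eps/t\to0$. Apply Lemma \ref{layers} to the lateral contact with twist $t$, whose plane we call $H$. Let $f$ be the function of the face of $T_{i-1}$ at this contact. The segment crosses $H$, and the interiors of $\bar S$ and $\bar S'$ miss $H$, so these two cubes lie on opposite sides of $H$. The lemma therefore gives
$$\max_S f\leq O(\eps/t),\qquad \min_{S'}f\geq-O(\eps/t),$$
and it gives a normal $n$ of $S$ with $n=\nabla f+O(\eps/t)$. Since the contact is lateral, $n\neq\pm\nu$ for large $k$, so $n\perp\nu$. The left side of \eqref{overlap} is then at most $O(\eps/t)=O(\eps/\beta)$. For large $k$, this contradicts the choice of the counterexample.
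\end{proof}

\begin{lem}\label{band}
Let $h\geq100$ be an even integer, and let $L=96h$. Define an acute angle $\varphi$ by $\cos\varphi=1-2/h$, and put $s=\tan\varphi$ and $b_i=-(h-i)s$. For every $\theta\in[0,1)$, the plane region
$$G(\theta)=\Big(\bigcup_{i=0}^{h-1}\ [i,i+1]\times[b_i,\,b_i+L+s]\Big)\ \cup\ \Big([h,h+\theta]\times[0,L]\Big)$$
can be packed with unit squares so that the uncovered area is at most $C\sqrt h$.
\end{lem}

Note that $s\leq3/\sqrt h<1$. What matters for the recursion is that only the last rectangle of $G(\theta)$ depends on $\theta$.

\section{Recursion lemmas}

The first lemma bounds the waste of a staircase in terms of the waste of smaller staircases. The second solves the recursion.

\begin{lem}\label{step}
If $h\geq100$ is an even integer, then
$$F(100h)\leq600\,F(h)+C\,h^{3/2}.$$
\end{lem}

\begin{proof}
Consider a staircase of size $\ell=100h$, placed as in Definition \ref{stair}, with coordinates $(p_1,p_2,p_3)$. Put $\theta_j=\{a_j\}$. We cut the staircase into four kinds of pieces.

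(i) In each layer $j\leq p_2\leq j+1$, take the prism of points with $(p_1,\,p_3-2h)\in G(\theta_j)$. By Lemma \ref{band}, each prism has waste at most $C\sqrt h$. The $100h$ prisms together have waste at most $Ch^{3/2}$.

(ii) Take the boxes $[h+\theta_j,a_j]\times[j,j+1]\times[2h,98h]$. Their sides are integers, so they have no waste.

(iii) The remaining points with $p_1\geq h$ are those with $p_3\leq2h$ or $p_3\geq98h$. The planes on which $p_2$ or $p_3$ is a multiple of $h$ cut this set into $400$ staircases of size $h$. Their lengths are the numbers $a_j-h\geq h$.

(iv) The remaining points with $p_1\leq h$ form the two regions
$$\bigcup_{i=0}^{h-1}[i,i+1]\times[0,\ell]\times[0,\,2h+b_i]\quad\textrm{and}\quad\bigcup_{i=0}^{h-1}[i,i+1]\times[0,\ell]\times[98h+b_i+s,\,100h].$$
Here we use the fact that the prisms have the same cross-section in $p_1\leq h$, whatever the value of $\theta_j$. The planes on which $p_2$ is a multiple of $h$ cut each of the two regions into $100$ pieces. Each piece is a staircase of size $h$, whose layers are perpendicular to the $p_1$-axis and whose lengths are measured along the $p_3$-axis. These lengths are $2h+b_i\geq h$ in the first region and $2h-b_i-s\geq h$ in the second.

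Adding the wastes of all the pieces gives the lemma.
\end{proof}

\begin{lem}\label{solve}
If $\ell\geq1$ is a power of $100$, then $F(\ell)\leq C\ell^{3/2}$.
\end{lem}

\begin{proof}
Let $\phi_k=F(100^k)/1000^k$. The bound $F(\ell)\leq\ell^2$ gives $\phi_0\leq1$ and $\phi_1\leq10$. For $k\geq1$, Lemma \ref{step} gives $\phi_{k+1}\leq0.6\,\phi_k+C$. The sequence is therefore bounded.
\end{proof}

\section{Bounds on the wasted volume in a cube}

We obtain the upper bound from Lemma \ref{solve} and the lower bound from Corollary \ref{rigid}. The two are combined in Corollary \ref{main}.

\begin{thm}\label{upper}
For all $x\geq1$, we have $W_3(x)\leq C\min\left(\{x\}x^2,\ x^{3/2}\right)$.
\end{thm}

\begin{proof}
Let $N=\lfloor x\rfloor$ and $\theta=\{x\}$. The grid packing wastes $x^3-N^3\leq3\theta x^2$, which is the first bound. For the second, place the container as $[-\theta,N]^3$. We use a Whitney decomposition of each of the three walls that meet at $(-\theta,-\theta,-\theta)$.

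A \emph{block} of size $\ell$, where $\ell\geq1$ is a power of $100$, is a square $[i\ell,(i+1)\ell]\times[j\ell,(j+1)\ell]$ contained in $[0,N]^2$, with integers $i,j\geq1$. Two blocks are either nested or non-overlapping, so the maximal blocks tile $[1,N]^2$. If a block of size $\ell$ is maximal, then the square of the grid of mesh $100\ell$ that contains it is not a block. The block therefore lies within $100\ell$ of the boundary of $[0,N]^2$. It follows that there are $O(N/\ell)$ maximal blocks of size $\ell$.

To each maximal block $A$ of size $\ell$, attach the box $[-\theta,\ell]\times A$. This is a staircase of size $\ell$ with all lengths equal to $\ell+\theta$. Do the same for the other two coordinate directions. In the interior of $[-\theta,\ell]\times A$, the first coordinate is strictly the smallest of the three. Boxes belonging to different directions therefore do not overlap.

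The part of $[0,N]^3$ outside the boxes is a union of grid cubes, and has no waste. Every other point outside the boxes has one negative coordinate and a second coordinate less than $1$. These points have total volume $O(x)$. By Lemma \ref{solve},
$$W_3(x)\leq C\sum_{\ell}\frac N\ell\,\ell^{3/2}+Cx\leq Cx^{3/2},$$
where the sum is over the powers of $100$ not exceeding $N$.
\end{proof}

\begin{thm}\label{lower}
For all sufficiently large $x$, we have
$$W_3(x)\geq c\,\min\left(\{x\}\,x^2,\ (1-\{x\})^{1/2}x^{3/2}\right).$$
\end{thm}

\begin{proof}
We may assume that $\theta=\{x\}$ is positive. Consider a packing of $[0,x]^3$ with uncovered volume $W$. Extend it by tiling the half-spaces $p_1\leq0$ and $p_1\geq x$ with axis-parallel cubes. Let $e=(1,0,0)$, and let $0<\tau\leq1/100$ be a parameter to be chosen later. Call a cube $S$ \emph{level} if it has a normal $\nu_S$ with $|\nu_S-e|\leq\tau$. This normal is then unique. The faces with normals $\nu_S$ and $-\nu_S$ are the \emph{front} and \emph{back} faces of $S$, and the others are its \emph{side} faces. The normal $n$ of a side face satisfies
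\begin{equation}\label{side}
|n\cdot e|=|n\cdot(e-\nu_S)|\leq\tau .
\end{equation}

We launch a path from each point of the square $Q=\{0\}\times[x/4,3x/4]^2$. Suppose that the path is on the front face of a level cube $S$, as it is at the start. It moves in the direction $e$, across a gap of length $g\geq0$, until it enters a cube $S'$. The path is \emph{lost}, and stops, in any of the following cases:
\begin{itemize}
\item[(a)] $g>\tau$;
\item[(b)] $g\leq\tau$, the cube $S'$ is level, and the path enters it through a side face;
\item[(c)] $g\leq\tau$, and $S'$ is not level.
\end{itemize}
Otherwise the path enters the level cube $S'$ through its back face. If $S'$ lies in $p_1\geq x$, the path \emph{arrives}, and stops. If not, it moves by the vector $\nu_{S'}$ to the front face of $S'$ and continues. We ignore the null set of starting points whose paths meet an edge of a cube.

Crossing a cube increases $p_1$ by $\nu_S\cdot e\geq1/2$ and moves the path sideways by at most $\tau$. A path therefore crosses at most $2x$ cubes, and stays at a distance greater than $x/5$ from the four walls parallel to $e$. For a cube $S$ met by some path, let $\eps_S$ be the uncovered volume within distance $R$ of its center, with $R$ as in Corollary \ref{rigid}. When $x$ is large, all of this volume lies in the container. Any point is within distance $R$ of a bounded number of centers, so
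\begin{equation}\label{sum}
\sum_S\eps_S\leq CW .
\end{equation}
Each cube is within distance $1$ of a bounded number of others. There are thus $O(x^3)$ pairs $(S,S')$ such that some path goes from $S$ to $S'$ across a gap $g\leq\tau$.

We measure a set of paths by the area of its starting points. Crossing a gap does not change $(p_2,p_3)$, and crossing a given cube translates $(p_2,p_3)$ by a fixed vector. Both moves can be retraced uniquely, so distinct paths do not meet. It follows that the paths through a subset of a given face have measure at most the area of the projection of that subset along $e$. It also follows that the gaps crossed by the paths sweep out empty volume without overlap. If $G$ is the total length of the gaps on a path, including the last one, then
\begin{equation}\label{gaps}
\int_Q G\leq W .
\end{equation}

We now bound the measure of the lost paths. By \eqref{gaps}, those of type (a) have measure at most $W/\tau$.

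For type (b), fix $S$, $S'$, and a side face of $S'$. On the front face of $S$, the coordinate $p_1$ ranges over an interval of length at most $2\tau$. At the points of entry into $S'$, it therefore ranges over an interval of length at most $3\tau$. The side face has an edge parallel to $\nu_{S'}$, so these points of entry have area at most $6\tau$. By \eqref{side}, their projection along $e$ has area at most $6\tau^2$. Paths of type (b) thus have total measure $O(\tau^2x^3)$.

For type (c), give each passage from $S$ to $S'$ across a gap $g\leq\tau$ the weight $\min(\beta,\tau)$, where $\beta=\beta(\nu_S,S')$. Suppose that the weights on a path add up to less than $\tau$. Then each weight equals $\beta$. By induction, each cube entered by such a passage has a normal whose distance from $e$ is at most the sum of the weights so far, and so it is level. Every path of type (c) therefore has total weight at least $\tau$.

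Let $\mu$ be the measure of the paths that make such a passage from a given $S$ to a given $S'$. We claim that
\begin{equation}\label{weight}
\mu\,\min(\beta,\tau)\leq K\eps_S+\tau^3 .
\end{equation}
Apply Corollary \ref{rigid} with $\nu=\nu_S$. If $\beta\leq K\eps_S$, the claim follows from $\mu\leq1$. Otherwise, let $n$ be the normal in \eqref{overlap}. If $q$ is on the front face of $S$ and $q+ge\in S'$ with $0\leq g\leq\tau$, then \eqref{overlap} and \eqref{side} give
$$n\cdot q\ \geq\ \max_{p\in S}\ n\cdot p-K\eps_S/\beta-\tau^2 .$$
So $q$ lies in a strip of width $K\eps_S/\beta+\tau^2$ along one edge of the front face. Hence $\mu\leq K\eps_S/\beta+\tau^2$, which proves \eqref{weight}.

Summing \eqref{weight} over all pairs and using \eqref{sum}, we find that the integral over $Q$ of the total weight is at most $C(W+\tau^3x^3)$. Dividing by $\tau$ bounds the measure of the paths of type (c). All the lost paths together therefore have measure at most
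\begin{equation}\label{lost}
C_0\left(W/\tau+\tau^2x^3\right),
\end{equation}
for an absolute constant $C_0\geq1$.

Now choose
$$\tau^2=\frac{1-\theta}{8C_0\,x},$$
which satisfies $\tau\leq1/100$ for large $x$. Consider a path that arrives after crossing $M\leq2x$ cubes. Since $\nu_S\cdot e=1-|\nu_S-e|^2/2$, its total advance along $e$ satisfies
$$x=G+\sum_S\nu_S\cdot e\ \geq\ M-\tau^2x\ >\ M-(1-\theta).$$
Thus $M<\lfloor x\rfloor+1$. As $M$ is an integer, $M\leq\lfloor x\rfloor$, and so $G\geq x-M\geq\theta$. By \eqref{gaps}, the paths that arrive have measure at most $W/\theta$. Every path is either lost or arrives, so \eqref{lost} gives
$$\frac{x^2}{4}\leq\frac{C_0W}{\tau}+\frac{x^2}{8}+\frac W\theta .$$
We conclude that $W\geq c\,x^2\min(\tau,\theta)$, as required.
\end{proof}

\begin{cor}\label{main}
The bounds \eqref{summary} hold for all sufficiently large $x$. In particular, for each fixed $\delta>0$, the waste $W_3(x)$ has order $\min\left(\{x\}x^2,\,x^{3/2}\right)$ when $\{x\}\leq1-\delta$, and order $x^{3/2}$ when $\delta\leq\{x\}\leq1-\delta$.
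\end{cor}

\section{Application to higher dimensions}\label{higher}

\begin{thm}
For each $d\geq3$ there is a constant $C_d$ such that $W_d(x)\leq C_d\,x^{d-3/2}$ for all $x\geq1$.
\end{thm}

\begin{proof}
We repeat the proof of Theorem \ref{upper} for the container $[-\theta,N]^d$, with the following changes. Implied constants may now depend on $d$.
\begin{itemize}
\item A block of size $\ell$ is a product of $d-1$ intervals $[i\ell,(i+1)\ell]\subset[0,N]$, each with $i\geq1$. The maximal blocks tile $[1,N]^{d-1}$, and $O((N/\ell)^{d-2})$ of them have size $\ell$.
\item The box $[-\theta,\ell]\times A$ is the product of a three-dimensional staircase of size $\ell$ and a cube of side $\ell$ and dimension $d-3$. Using the grid in the second factor, we see that its waste is at most $\ell^{d-3}F(\ell)=O(\ell^{d-3/2})$.
\item Boxes are attached in all $d$ directions, and they do not overlap, for the same reason as before. The points with one negative coordinate and a second coordinate less than $1$ have volume $O(x^{d-2})$.
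\end{itemize}
The total waste is $O\left(N^{d-2}\sum_\ell\ell^{1/2}+x^{d-2}\right)=O(x^{d-3/2})$.
\end{proof}

\section{Conclusion and possible improvements to the bounds}

The lower bound that the method of Roth and Vaughan suggests in three dimensions is both true and attained. The freedom to turn one layer against the next is what makes it hard to prove, and it is also what makes it attainable. In Lemma \ref{step}, the two families of tilted rows lie in different planes, and this is not possible for squares.

Three questions remain. First, our bounds differ by a factor $(1-\{x\})^{1/2}$ when $x$ is just below an integer, and we have not determined the order of $W_3(x)$ there. Second, the constant in Theorem \ref{lower} is not explicit, because Corollary \ref{rigid} is proved by compactness. A recursion on nested balls, like the one in \cite{GEK}, should give an explicit, though very small, value.

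Third, we expect $x^{d-3/2}$ to be the true order for $d\geq4$ as well. The paths in Theorem \ref{lower} make sense in every dimension, and the missing step is the estimate \eqref{weight}. Lemma \ref{layers} does not extend as stated. In $\R^4$, the cubes in a single sheet $\R^2\times[0,1]^2$ of the grid can be turned without disturbing the others, so a twist need not spread over a whole hyperplane. An extension would probably have to examine faces of every codimension, and not only those of codimension two.

\appendix
\section{Proof of the geometric lemmas}

\begin{proof}[Proof of Lemma \ref{face}]
Choose a closed ball $B$, centered in the interior of the contact polygon, that meets no other limit cube and no other face of $\bar S$ or $\bar T$. For large $k$, the ball meets no cube other than $S$ and $T$, and these coincide in $B$ with the half-spaces $f_S\leq0$ and $f_T\leq0$. Over a fixed small disk in $H$, the two faces are graphs of affine functions, and they lie in $B$. The difference of these functions has constant sign, because the cubes do not overlap. Its integral is at most $\eps$ in absolute value, because the region between the graphs is uncovered. All norms on the space of affine functions on the disk are equivalent, so the coefficients of the difference are $O(\eps)$. The function of a face depends smoothly on the coefficients of its graph, and the result follows.
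\end{proof}

\begin{proof}[Proof of Lemma \ref{edge}]
Let $z$ be the given point. Choose a closed ball $B$ about $z$ that meets no other limit cube, and only two faces of each of the four. Let $f_1$ and $f_2$ be the functions of the faces of $D$ and $E$ along $H$. Let $g_1$ and $g_2$ be the functions of the other faces of $D$ and $D'$ that meet $B$. By Lemma \ref{face}, up to changes of $O(\eps)$ in the defining functions, the four cubes are given in $B$ by
\begin{equation}\label{four}
\begin{array}{ll}
D:\ f_1\leq0,\ g_1\leq0,\qquad & E:\ f_2\leq0,\ g_1\geq0,\\
D':\ f_1\geq0,\ g_2\leq0,\qquad & E':\ f_2\geq0,\ g_2\geq0.
\end{array}
\end{equation}
Put $m_i=\nabla f_i$ and $n_j=\nabla g_j$. Then $m_1-m_2\to0$ and $n_1-n_2\to0$. Each pair $(f_i,g_j)$ occurs in one of the cubes, so
\begin{equation}\label{orth}
m_i\cdot n_j=O(\eps)\qquad(i,j=1,2).
\end{equation}
The normals of each cube are within $O(\eps)$ of $\pm m_i$, $\pm n_j$, and $\pm m_i\times n_j$ for its own pair $(i,j)$. Hence both $t(D,D')$ and $t(E,E')$ equal $|n_1-n_2|+O(\eps)$. This is the first assertion, and it also shows that $|n_1-n_2|/t\to1$.

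Next we compare $m_1$ and $m_2$. Let $w=(n_2-n_1)/|n_2-n_1|$. By \eqref{orth}, we have $m_i\cdot w=O(\eps/t)$, which tends to zero. Also $n_1\cdot w=-|n_2-n_1|/2\to0$. The Gram matrix of the vectors $n_1$, $w$, and $(m_1+m_2)/2$ therefore tends to the identity. The inner products of $m_1-m_2$ with these three vectors are $O(\eps)$, $O(\eps/t)$, and $0$. It follows that $m_1-m_2=O(\eps/t)$. With $a=f_2(z)-f_1(z)$, which tends to zero, we thus have
\begin{equation}\label{parallel}
|f_2-f_1-a|\leq K_1\eps/t\quad\textrm{on }B,
\end{equation}
for some $K_1$ independent of $k$. It remains to show that $a=O(\eps/t)$.

Let $u_i$ and $v_j$ be the indicator functions of $f_i\geq0$ and $g_j\geq0$. The indicator functions of the four sets in \eqref{four} add up, almost everywhere, to
$$(1-u_1)(1-v_1)+u_1(1-v_2)+(1-u_2)v_1+u_2v_2=1+(u_1-u_2)(v_1-v_2).$$
In $B$, these sets differ from the cubes by a volume $O(\eps)$, and the cubes cover all but a volume $\eps$ exactly once. So the set
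$$Y=\{p\in B:\ u_1(p)\neq u_2(p),\ v_1(p)\neq v_2(p)\}$$
has volume $O(\eps)$.

Suppose that $|a|>4K_1\eps/t$, since otherwise we are done. By \eqref{parallel}, we have $u_1\neq u_2$ wherever $f_1$ lies strictly between $0$ and $-a/2$. Each level plane of $f_1$ in this range cuts $B$ in a disk whose center tends to $z$. In this disk the lines $g_1=0$ and $g_2=0$ pass within $o(1)$ of the center. By \eqref{orth}, they make an angle $(1+o(1))t$. Their transverse separation, as a function of position along the first line, is thus affine with slope $\pm(1+o(1))t$. The integral of its absolute value over a fixed interval is at least a constant times $t$, wherever the lines cross. Hence $v_1\neq v_2$ on a part of the disk whose area is at least a constant times $t$. Integrating over the level planes, we find that the volume of $Y$ is at least a constant times $|a|t$. Therefore $a=O(\eps/t)$.
\end{proof}

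\begin{proof}[Proof of Lemma \ref{band}]
Use coordinates $(u,v)$ in the plane. We have $q\cos\varphi=q-2q/h$. As $q$ runs through $0,1,\ldots,h/2-1$, these numbers are equally spaced modulo $1$, with spacing $2/h$. We can therefore choose $q$ in this range, and an integer $m$, so that
\begin{equation}\label{fit}
0\leq h+\theta-(m+q\cos\varphi+\sin\varphi)<2/h .
\end{equation}
Necessarily $0\leq m\leq h$. In each of the first $m$ rectangles of $G(\theta)$, place an upright column of $L$ squares.

The band $0\leq v-(u-h)s\leq L$ has width $L\cos\varphi=96h-192$, which is an integer. Cut it into that many parallel strips of width $1$. In each strip place a row of $q$ squares, slid along the strip so that its leftmost point has $u=m$. By \eqref{fit}, all these rows lie in $m\leq u\leq h+\theta$. Over $[i,i+1]$, the band lies between the heights $b_i$ and $b_i+L+s$. Over $[h,h+\theta]$, it lies in $G(\theta)$ except for a triangle of diameter less than $2$ above the line $v=L$. Discard the bounded number of squares that meet this triangle.

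By \eqref{fit}, the number of squares that remain is at least
$$L(m+q\cos\varphi)-C\ \geq\ L\left(h+\theta-\sin\varphi-2/h\right)-C .$$
The area of $G(\theta)$ is $L(h+\theta)+hs$. Since $\sin\varphi\leq s\leq3/\sqrt h$, the uncovered area is at most $hs+L(\sin\varphi+2/h)+C=O(\sqrt h)$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{EG}
P~Erd\H{o}s and RL~Graham.
\newblock On packing squares with equal squares.
\newblock {\em J. Combin. Theory Ser. A}, 19:119, 1975.

\bibitem{CG09}
F~Chung and R~Graham.
\newblock Packing equal squares into a large square.
\newblock {\em J. Combin. Theory Ser. A}, 116:1167, 2009.

\bibitem{WDL}
S~Wang, T~Dong, and J~Li.
\newblock A new result on packing unit squares into a large square.
\newblock arXiv:1603.02368, 2016.

\bibitem{CG20}
F~Chung and R~Graham.
\newblock Efficient packings of unit squares in a large square.
\newblock {\em Discrete Comput. Geom.}, 64:690, 2020.

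\bibitem{McC}
R~McClenagan.
\newblock Optimally packing a large square by unit squares.
\newblock arXiv:2602.01484, 2026.

\bibitem{Bui}
HD~Bui.
\newblock Square packing with $O(x^{0.6})$ wasted area.
\newblock arXiv:2508.04603, 2025.

\bibitem{RV}
KF~Roth and RC~Vaughan.
\newblock Inefficiency in packing squares with unit squares.
\newblock {\em J. Combin. Theory Ser. A}, 24:170, 1978.

\bibitem{BuiGood}
HD~Bui.
\newblock Square packing with asymptotically smallest waste only needs good squares.
\newblock arXiv:2504.09489, 2025.

\bibitem{GEK}
S~Gravel, V~Elser, and Y~Kallus.
\newblock Upper bound on the packing density of regular tetrahedra and octahedra.
\newblock {\em Discrete Comput. Geom.}, 46:799, 2011.

\end{thebibliography}

\end{document}
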